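\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\Fs}{(-\Delta)^s}
\newcommand{\va}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pe}{p_{\rm ex}}
\newcommand{\pd}{p_{\rm dec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sharp thresholds for fractional Schr\"odinger equations]
{Sharp thresholds for existence and decay of solutions of fractional Schr\"odinger equations with decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

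\begin{abstract}
We study finite energy solutions of
\[
\va^{2s}\Fs u+Vu=|u|^{p-2}u\quad\text{in }\rn,
\]
where $s\in(0,1)$, $2<p<\frac{2N}{N-2s}$, and $V$ decays like $|x|^{-\om}$ with $0<\om<2s$. The parameter $\va>0$ is arbitrary. With $\beta=\frac{\om}{2s}$, we identify two thresholds,
\[
\pe=2+\frac{2\om}{N-1+\beta-\om},\qquad \pd=2+\frac{2\om}{1+(N-1)\beta-\om}.
\]
For $N\ge3$ and $V=A|x|^{-\om}$, a positive solution exists if and only if $p>\pe$. The nonexistence part assumes no symmetry, and it covers sign-changing solutions if $N\ge4$ or $s\ge\frac12$. For $N\ge2$, regularly decaying $V$ and $p\ge\pd$, every solution satisfies
\[
V(x)|x|^{N+2s}u(x)\to c_{N,s}\,\va^{2s}\int_{\rn}u\quad\text{as }|x|\to\infty .
\]
This fails for every $p$ between the semiclassical threshold $2+\frac{\om}{N+2s-\om}$ and $\pd$. In that range we construct potentials of the same class that have positive finite energy solutions with peaks on infinitely many circles.

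{\bf Key words:} Fractional Schr\"odinger equations; decaying potentials; Liouville theorem; weighted Pohozaev identity; a priori decay estimates

{\bf AMS Subject Classifications:} 35R11, 35B53, 35B40, 35J20.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\va^{2s}\Fs u+Vu=|u|^{p-2}u\quad\text{in }\rn,
\end{equation}
where $\va>0$, $N\ge2$, $s\in(0,1)$ and $2<p<2_s^*:=\frac{2N}{N-2s}$. The potential $V\ge0$ tends to zero at infinity, and
\[
\Fs u(x)=P.V.\int_{\rn}\big(u(x)-u(y)\big)J(x-y)\,dy,\qquad J(z)=c_{N,s}|z|^{-N-2s},
\]
with $c_{N,s}$ chosen so that the symbol is $|\xi|^{2s}$. Solutions of \eqref{eq} are standing waves of Laskin's fractional Schr\"odinger equation \cite{Las}, with frequency at the bottom of the continuous spectrum.

Much of the work on decaying potentials treats the limit $\va\to0$; see \cite{AFM,MVS} for $s=1$ and \cite{APX,ADP} for $s<1$. Deng, Peng and Yang \cite{DPY} found the threshold for that regime. Suppose that $V$ is comparable to $(1+|x|)^{-\om}$ with $0<\om<2s$, and put
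\[
p_*=2+\frac{\om}{N+2s-\om}.
\]
They proved that \eqref{eq} has no positive solution if $p<p_*$. If $p>p_*$ and $V$ has a well, they constructed for small $\va$ a positive solution that decays like $|x|^{-(N+2s-\om)}$.

Two questions remain. First, for which $p$ do solutions survive when $\va$ is not small? The model case is $V=A|x|^{-\om}$, where $\va$ can be scaled out. For $s=1$ this model has a long history. The dilation identity excludes $p\le\frac{2N}{N-\om}$, and Su, Wang and Willem \cite{SWW} found radial solutions for $p>\frac{2(2N-2+\om)}{2N-2-\om}$. After partial results in \cite{BR,BGR}, Catrina \cite{Cat} excluded positive radial solutions in the remaining range. For $s<1$, radial embeddings and existence theorems are studied in \cite{BRS}. Arguments based on a radial ODE are not available there, and we know of no nonexistence result for the model beyond the range of the dilation identity.

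Second, does every solution decay like the one constructed in \cite{DPY}? That paper proves the lower bound for all positive solutions. It also points out that an a priori upper bound is very hard to obtain, because $|u|^{p-2}$ cannot be compared with $V$ at infinity. Finite energy does not settle the matter: a peak located at $x$ costs an energy of order $V(x)^{\frac p{p-2}-\frac N{2s}}$, which tends to zero.

We answer both questions with explicit thresholds. Throughout, $0<\om<2s$ and
\begin{equation}\label{exps}
\beta=\frac{\om}{2s},\qquad \pe=2+\frac{2\om}{N-1+\beta-\om},\qquad \pd=2+\frac{2\om}{1+(N-1)\beta-\om}.
\end{equation}
Then $p_*<\frac{2N}{N-\om}<\pe\le\pd<2_s^*$, and $\pe=\pd$ only for $N=2$.

We always assume that $V\in C^1(\rn\setminus\{0\})$ and $0\le V\le C|x|^{-\om}$. The following further conditions will be used.

\smallskip
$(\mathcal V_{\rm mon})$ {\bf (monotone decay)}: $x\cdot\nabla V+\om V\le0$ in $\rn\setminus\{0\}$.

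\smallskip
$(\mathcal V_{\rm sd})$ {\bf (slow decay)}: $V\in C^1(\rn)$, and $(1+|x|)^{\om}V$ lies between two positive constants.

\smallskip
$(\mathcal V_{\rm tail})$ {\bf (monotone tail)}: $(\mathcal V_{\rm sd})$ holds and $\limsup_{|x|\to\infty}x\cdot\nabla V/V\le-\om$.

\smallskip
$(\mathcal V_{\rm reg})$ {\bf (regular decay)}: $(\mathcal V_{\rm sd})$ holds, and
\[
\limsup_{|x|\to\infty}\frac{|x||\nabla V|}{V}<\infty,\qquad \limsup_{|x|\to\infty}\frac{x\cdot\nabla V}{V}<0 .
\]
The last two conditions put no restriction on the shape of $V$ in a bounded set, so wells are allowed.

Let $H_V=\{u\in\dot H^s(\rn):\int Vu^2<\infty\}$. A \emph{weak solution} is a function $u\in H_V\cap L^p(\rn)$ that satisfies \eqref{eq} in the sense of distributions. By density, all functions of $H_V\cap L^p(\rn)$ are then admissible test functions.

\begin{theorem}\label{thmE}
Let $V$ be radial with $\inf(1+|x|)^\om V>0$, and let $\pe<p<2_s^*$. Then \eqref{eq} has a positive radial weak solution for every $\va>0$.
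\end{theorem}

Theorem \ref{thmE} follows from a standard covering argument. The main point is its converse, which needs no symmetry.

\begin{theorem}\label{thmN}
Let $N\ge3$. Then \eqref{eq} has no positive weak solution in each of the following cases:

(i) $(\mathcal V_{\rm mon})$ holds, $2<p\le\pe$, and $\va>0$ is arbitrary;

(ii) $(\mathcal V_{\rm tail})$ holds, $2<p<\pe$, and $\va$ is sufficiently large.

\noindent If $N\ge4$ or $s\ge\frac12$, then in both cases the only weak solution is $u=0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $N\ge3$ and $2<p<2_s^*$.

(i) For $V=A|x|^{-\om}$ with $A>0$, \eqref{eq} has a positive weak solution if and only if $p>\pe$.

(ii) Let $V$ be radial, satisfy $(\mathcal V_{\rm tail})$, and have a well in the sense of \cite{DPY}. Then positive weak solutions exist for no $\va$ if $p<p_*$, for small $\va$ but not for large $\va$ if $p_*<p<\pe$, and for all $\va$ if $p>\pe$.
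\end{corollary}

Part (ii) combines Theorems \ref{thmE} and \ref{thmN} with the results of \cite{DPY} quoted above.

We turn to the second question. The next theorem assumes nothing about the sign, symmetry, size or Morse index of the solution.

\begin{theorem}\label{thmD}
Let $V$ satisfy $(\mathcal V_{\rm reg})$, and let $\pd\le p<2_s^*$ and $\va>0$. Then every weak solution of \eqref{eq} satisfies $|u(x)|\le C(1+|x|)^{-(N+2s-\om)}$, and
\begin{equation}\label{asym}
\lim_{|x|\to\infty}V(x)|x|^{N+2s}u(x)=c_{N,s}\,\va^{2s}\int_{\rn}u .
\end{equation}
\end{theorem}

The exponent $\pd$ is optimal.

\begin{theorem}\label{thmS}
Let $p_*<p<\pd$ and $\va>0$. There exist a potential $V$ satisfying $(\mathcal V_{\rm reg})$, a positive weak solution $u$ of \eqref{eq} and a constant $c>0$ such that $u^{p-2}\ge cV$ on a sequence of circles whose radii tend to infinity. In particular,
\[
\limsup_{|x|\to\infty}|x|^{N+2s-\om}u(x)=\infty .
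\]
\end{theorem}

Thus, for $p>p_*$, the a priori upper bound discussed in \cite{DPY} holds in the class $(\mathcal V_{\rm reg})$ if and only if $p\ge\pd$.

\begin{remark}
Both exponents have a geometric meaning. At distance $R$ from the origin, a peak has width $R^\beta$ and height $R^{-\om/(p-2)}$. If such a profile is spread along an $m$-dimensional sphere of radius $R$, its energy is of order
\[
R^{\,m+(N-m)\beta-\om p/(p-2)}.
\]
This power vanishes at $p=\pe$ when $m=N-1$, and at $p=\pd$ when $m=1$. So hypersurfaces govern existence, and curves govern decay.
\end{remark}

\begin{remark}
Some cases are not settled here. Theorem \ref{thmN} says nothing for $N=2$, or about sign-changing solutions when $N=3$ and $s<\frac12$. We do not know whether radial symmetry can be dropped from Theorem \ref{thmE}. In Theorem \ref{thmS} the potential is constructed together with the solution.
\end{remark}

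We now describe the proofs.

For Theorem \ref{thmN} we use the vector field $|x|^{\beta-1}x$, whose length is the local width of a peak. This is a multiplier of Morawetz type; see \cite{BHL} for virial estimates for $\Fs$ and \cite{DFW} for Pohozaev identities with general vector fields. The field is not conformal, so it leaves a nonlocal quadratic form, and at $p=\pe$ no other term is left to absorb it. After a Mellin transform, positivity of this form becomes an upper bound for the argument of a quotient of Gamma functions. The argument is a harmonic function of the weight and the frequency, and we bound it by the maximum principle in a half-strip.

For Theorem \ref{thmD} we use that $V$ pushes every distant peak outwards. Only a chain of peaks of length comparable to $R$ can balance this force at distance $R$, and for $p\ge\pd$ such chains cost too much energy. To make this rigorous, we deform the dilation field slightly so that it becomes locally constant around all peaks. The deformation adapts a device from geometric measure theory, in which Lipschitz maps close to the identity collapse a small set; compare \cite{ACP}.

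For Theorem \ref{thmS} we add circles of peaks one at a time, by a penalization in the spirit of \cite{dPF}. Concentration on spheres goes back to \cite{AMN}; see \cite{BDV} for lower dimensional spheres and decaying potentials. For potentials with a positive limit, solutions with infinitely many peaks were found in \cite{CPS}; those have infinite energy.

Section \ref{s2} collects preliminaries, and Section \ref{s3} proves Theorem \ref{thmE}. Section \ref{s4} proves Theorem \ref{thmN}, using a positivity result established in Appendix \ref{app}. Theorems \ref{thmD} and \ref{thmS} are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}

We put $q=p-2$ and $\mu=N+2s-\om$. Replacing $(V,u)$ by $(\va^{-2s}V,\va^{-2s/q}u)$ reduces \eqref{eq} to the case $\va=1$. We make this reduction throughout.

In double integrals we write $\delta u=u(x)-u(y)$ and $J=J(x-y)$. We set
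\[
\langle u,v\rangle=\frac12\iint\delta u\,\delta v\,J,\qquad [u]^2=\langle u,u\rangle,\qquad \|u\|_V^2=[u]^2+\int Vu^2 .
\]
We use the Hardy inequality $\int|x|^{-2s}u^2\le C[u]^2$ and the Sobolev inequality $\|u\|_{L^{2_s^*}}\le C[u]$. For a ball or cube $Q$ of size $h$, the local Sobolev inequality \cite{DPV} gives, by scaling,
\begin{equation}\label{sob}
\|u\|_{L^p(Q)}^2\le Ch^{2s-Nq/p}E_h(u,Q),\qquad E_h(u,Q):=\iint_{Q\times Q}|\delta u|^2J+h^{-2s}\int_Qu^2 .
\end{equation}
We also use the algebraic identity
\begin{equation}\label{ims}
\langle u,\eta^2u\rangle=[\eta u]^2-\frac12\iint u(x)u(y)|\delta\eta|^2J .
\end{equation}

\begin{lemma}\label{loc}
Let $v\ge0$ satisfy $\Fs v\le C_0v^{p-1}$ in $B_1$. Then
\[
\|v\|_{L^\infty(B_{1/2})}\le\Phi\Big(\|v\|_{L^p(B_1)}+\int_{\rn}\frac{v}{(1+|x|)^{N+2s}}\Big),
\]
where $\Phi$ is a finite nondecreasing function that depends only on $N,s,p,C_0$, and $\Phi(0+)=0$.
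\end{lemma}

\begin{proof}
Let $\frac12\le r'<r\le1$, and let $g$ be the Riesz potential of order $2s$ of $C_0v^{p-1}\chi_{B_r}$. Then $v-g$ is $s$-subharmonic in $B_r$. The mean value inequality \cite[Section 2]{Sil} gives
\[
v\le g+C\int_{\rn}\frac{v}{(1+|x|)^{N+2s}}+C\int_{B_r}v^{p-1}\quad\text{in }B_{r'} .
\]
By Young's inequality, a bound for $v$ in $L^m(B_r)$ with $m\ge p$ yields a bound in $L^{m'}(B_{r'})$ whenever $\frac1{m'}>\frac{p-1}m-\frac{2s}N$. Since $\frac qp<\frac{2s}N$, finitely many steps lead from $m=p$ to $m'=\infty$. Each bound tends to zero with the data.
\end{proof}

If $u$ is a weak solution, Kato's inequality gives $\Fs|u|\le|u|^{p-1}$. By Lemma \ref{loc}, $u$ is bounded and tends to zero at infinity. Interior estimates \cite[Propositions 2.8 and 2.9]{Sil} then show that $u\in C^\sigma_{\rm loc}$ for every $\sigma<1+2s$ on any open set where $V$ is $C^1$.

For a vector field $X$, define
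\[
k_X(x,y)=\dv X(x)+\dv X(y)-(N+2s)\frac{\delta X\cdot(x-y)}{|x-y|^2},\qquad \mathcal P_X(u)=-\frac14\iint|\delta u|^2k_XJ .
\]
The next identity is the interior case of the formula in \cite{DFW}.

\begin{lemma}\label{poh}
Let $u$ be a weak solution and $X\in C_c^\infty(\rn\setminus\{0\},\rn)$. Then
\begin{equation}\label{P}
\mathcal P_X(u)=\frac12\int(V\dv X+X\cdot\nabla V)u^2-\frac1p\int\dv X\,|u|^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $X$. Near $\supp X$ we have $u\in C^\sigma$ for some $\sigma>1+s$. Hence $t\mapsto u\circ\phi_t$ is differentiable in $\dot H^s$ at $t=0$, with derivative $X\cdot\nabla u$. Changing variables in $[u\circ\phi_t]^2$ and differentiating, we get $\langle u,X\cdot\nabla u\rangle=\mathcal P_X(u)$. Now test the equation with $X\cdot\nabla u$ and integrate the local terms by parts.
\end{proof}

Our barriers are built from $w_R(x)=(1+|x/R|^2)^{-\mu/2}$.

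\begin{lemma}\label{bar}
Let $c_0>0$ and $0\le\zeta\in C_c^\infty(\rn)$. For all large $R$, the function $W=w_R+\zeta(\cdot/R)$ satisfies
\[
\Fs W+c_0(1+|x|)^{-\om}W\ge0\quad\text{in }\rn .
\]
\end{lemma}

\begin{proof}
Since $\mu>N$, we have $|\Fs w_1|\le C(1+|x|)^{-N-2s}$ by \cite[Proposition 3.3]{DPY}. The same bound holds for $\zeta$. Therefore, for $R\ge1$, the left-hand side is at least $(cR^{-\om}-CR^{-2s})(1+|x|/R)^{-N-2s}$. This is positive for large $R$, because $\om<2s$.
\end{proof}

\section{Proof of Theorem \ref{thmE}}\label{s3}

We show that the radial subspace of $H_V$ embeds compactly into $L^p(\rn)$, using the covering argument of Lions \cite{Lio}.

Let $R$ be large and $h=R^\beta$. Cover $A_R=\{R\le|x|<2R\}$ by balls $B$ of radius $h$, centered in $A_R$, with bounded overlap. On these balls $V\ge ch^{-2s}$, so $\sum_BE_h(u,B)\le C\|u\|_V^2$. Each ball has at least $c(R/h)^{N-1}$ disjoint rotated images. Hence $E_h(u,B)\le C(h/R)^{N-1}\|u\|_V^2$ for radial $u$. By \eqref{sob},
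\[
\int_{A_R}|u|^p\le Ch^{sp-Nq/2}\Big(\frac hR\Big)^{(N-1)q/2}\|u\|_V^p=CR^{-\frac12\left(q(N-1+\beta)-\om p\right)}\|u\|_V^p .
\]
The power of $R$ is negative exactly when $p>\pe$. Summing over dyadic $R$ and using local compactness, we obtain the compact embedding.

Consequently $\|u\|_V$ attains its minimum among radial functions with $\int|u|^p=1$. Since $\||u|\|_V\le\|u\|_V$, the minimizer may be taken nonnegative. A multiple of it satisfies the equation against radial test functions, and then against all test functions by averaging over $O(N)$. It is positive by the strong maximum principle. \qed

\section{Nonexistence results}\label{s4}

In this section $N\ge3$. Put
\[
\kappa=\beta-1\in(-1,0),\qquad X_0=|x|^\kappa x,\qquad \rho=|x|^{\kappa/2},\qquad a_0=\frac{N+\kappa-\om}2 .
\]
Note that
\begin{equation}\label{a0}
p\le\pe\iff a_0\le\frac{N+\kappa}p ,
\end{equation}
and that equality holds on both sides at the same time.

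Let $\mathcal Y=\{u:\rho u\in\dot H^s(\rn)\}$, with norm $[\rho u]$. The space $C_c^\infty(\rn\setminus\{0\})$ is dense in $\mathcal Y$. By homogeneity,
\begin{equation}\label{hom}
\int|\rho(x)-\rho(y)|^2J(x-y)\,dx=C|y|^{\kappa-2s},\qquad C<\infty .
\end{equation}
Together with $\rho(x)\delta u=\delta(\rho u)-u(y)\delta\rho$ and Hardy's inequality, this gives
\begin{equation}\label{Y}
\iint(|x|^\kappa+|y|^\kappa)|\delta u|^2J+\int|x|^{\kappa-2s}u^2\le C[\rho u]^2 .
\end{equation}

Choose radial cut-offs $\chi_n\in C_c^\infty(\rn\setminus\{0\},[0,1])$ with $\chi_n=1$ for $\frac1n\le|x|\le n$ and $|x||\nabla\chi_n|\le C$. Set $X_n=\chi_nX_0$. Then
\begin{equation}\label{kn}
|\dv X_n|\le C|x|^\kappa,\qquad |k_{X_n}(x,y)|\le C(|x|^\kappa+|y|^\kappa),
\end{equation}
uniformly in $n$. For the difference quotient, use the mean value theorem if $|x-y|\le\frac12\max\{|x|,|y|\}$, and the bound $|X_n|\le|x|^{\kappa+1}$ otherwise.

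By \eqref{hom}--\eqref{kn}, the quadratic forms
\[
\mathcal P(u)=\mathcal P_{X_0}(u)=\lim_{n\to\infty}\mathcal P_{X_n}(u),\qquad \mathcal D(u)=[\rho u]^2-\frac12\iint u(x)u(y)|\delta\rho|^2J
\]
are continuous on $\mathcal Y$. Put $\mathcal Q=\mathcal P+a_0\mathcal D$. For $u\in C_c^\infty(\rn\setminus\{0\})$,
\begin{equation}\label{Q}
\mathcal D(u)=\int|x|^\kappa u\,\Fs u,\qquad \mathcal Q(u)=\int|x|^\kappa\big(x\cdot\nabla u+a_0u\big)\Fs u .
\end{equation}

The key fact is the following. Its proof is given in Appendix \ref{app}.

\begin{proposition}\label{pos}
Let $u\in\mathcal Y\setminus\{0\}$. If $N=3$ and $s<\frac12$, assume also that $u\ge0$. Then
\[
\mathcal Q(u)>0\qquad\text{and}\qquad\mathcal D(u)\ge c\int|x|^{\kappa-2s}u^2,
\]
where $c>0$ depends only on $N,s,\om$.
\end{proposition}

\begin{lemma}\label{wp}
Let $u$ be a weak solution. Suppose that $x\cdot\nabla V\le W$, where $\int|x|^\kappa|W|u^2<\infty$. Then $u\in\mathcal Y$, and for every $a\in\R$,
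\begin{equation}\label{main}
\mathcal P(u)+a\mathcal D(u)\le\int|x|^\kappa\Big[\Big(\frac{N+\kappa}2-a\Big)V+\frac W2\Big]u^2+\Big(a-\frac{N+\kappa}p\Big)\int|x|^\kappa|u|^p .
\end{equation}
\end{lemma}

\begin{proof}
The solution $u$ is bounded, and $\kappa-2s>-N$. Hence $|x|^{\kappa-2s}u^2$, $|x|^\kappa Vu^2$ and $|x|^\kappa|u|^p$ are integrable.

Let $\rho_n=\min\{\rho,n\}$. Since $|\delta\rho_n|\le|\delta\rho|$, \eqref{hom} shows that $\rho_n^2u$ is an admissible test function. By \eqref{ims} and \eqref{hom},
\[
[\rho_nu]^2\le\int|x|^\kappa|u|^p+C\int|x|^{\kappa-2s}u^2 .
\]
Thus $u\in\mathcal Y$ by Fatou's lemma. Dominated convergence, justified by \eqref{Y}, now gives
\[
\mathcal D(u)=\int|x|^\kappa\big(|u|^p-Vu^2\big).
\]
Next apply \eqref{P} with $X=X_n$ and use $X_n\cdot\nabla V\le\chi_n|x|^\kappa W$. Let $n\to\infty$, using \eqref{kn} and $\dv X_0=(N+\kappa)|x|^\kappa$. We obtain
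\[
\mathcal P(u)\le\frac12\int|x|^\kappa\big((N+\kappa)V+W\big)u^2-\frac{N+\kappa}p\int|x|^\kappa|u|^p .
\]
Adding $a$ times the previous identity proves \eqref{main}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmN}}]
Let $u\ne0$ be a weak solution, with $u\ge0$ if $N=3$ and $s<\frac12$.

\noindent{\bf Case (i).} Take $W=-\om V$ and $a=a_0$ in \eqref{main}. The first integral on the right vanishes, and the second term is nonpositive by \eqref{a0}. So $\mathcal Q(u)\le0$, which contradicts Proposition \ref{pos}.

\noindent{\bf Case (ii).} Choose $\tau>0$ with $a_0+\tau\le\frac{N+\kappa}p$. By $(\mathcal V_{\rm tail})$, the original potential satisfies
\[
x\cdot\nabla V\le-(\om-2\tau)V+C_0\chi_{B_{R_0}}
\]
for some $C_0,R_0>0$. Apply \eqref{main} to the rescaled potential $\va^{-2s}V$, with $a=a_0+\tau$. The terms containing $V$ cancel. By Proposition \ref{pos},
\[
c\tau\int|x|^{\kappa-2s}u^2\le\mathcal Q(u)+\tau\mathcal D(u)\le\frac{C_0}{2\va^{2s}}\int_{B_{R_0}}|x|^\kappa u^2\le\frac{C_0R_0^{2s}}{2\va^{2s}}\int|x|^{\kappa-2s}u^2 .
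\]
This is impossible for large $\va$.
\end{proof}

\section{Decay estimates}\label{s5}

In this section we prove Theorem \ref{thmD}. Let $u\neq0$ be a weak solution. The letters $R$ and $r$ denote dyadic numbers $1,2,4,\dots$. For large $R$ put
\begin{gather*}
h=R^\beta,\qquad e_R=h^{N-2sp/q},\qquad A_R=\{R\le|x|<2R\},\\
A'=\{R/8<|x|<8R\},\qquad A''=\{R/16<|x|<16R\}.
\end{gather*}
Then $V$ is comparable to $h^{-2s}$ on $A''$, and $e_R$ is the energy scale of one peak. The assumption $p\ge\pd$ is equivalent to
\begin{equation}\label{eR}
e_R\ge h/R .
\end{equation}

Define $m(1)=\int_{B_2}Vu^2$, $m(r)=\int_{A_r}Vu^2$ for $r\ge2$, and
\[
M(R)=\sup_r\ \min\{1,r/R\}\,m(r),\qquad T_R=\int_{\rn\setminus A''}\frac{|u(y)|}{(R+|y|)^{N+2s}}\,dy .
\]
Then $0<M(R)<\infty$ and $\int_{A''}Vu^2\le CM(R)$. By the Cauchy--Schwarz inequality, the integral of $|u|$ over the $r$-th dyadic region is at most $Cr^{(N+\om)/2}m(r)^{1/2}$. Summing over $r$ and using $N+\om>1$, we find
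\begin{equation}\label{tail}
T_R\le CR^{-2s-\frac{N-\om}2}M(R)^{1/2},\qquad T_R\int_{A''}|u|+R^{-2s}\int_{A''}u^2\le CR^{\om-2s}M(R).
\end{equation}

Fix $K\ge1$. We write $\mathcal E$ for any quantity bounded in absolute value by $(CK^{-2s}+o(1))M(R)$. Here $C$ is independent of $K$ and $R$, and $o(1)\to0$ as $R\to\infty$ with $K$ fixed.

\medskip
\noindent{\bf Step 1: little energy lies away from the peaks.}
Tile $\rn$ by cubes of side $h$. Call a cube $Q$ \emph{bad} if it meets $A'$ and $\int_Q|u|^p\ge\tau e_R$, where $\tau>0$ is fixed below. By \eqref{eR}, the number $n_R$ of bad cubes satisfies
\begin{equation}\label{nR}
n_R\le\frac{R}{\tau h}\int_{|x|>R/16}|u|^p=o(R/h).
\end{equation}
Let $d(x)$ be the distance from $x$ to the union of the bad cubes, with $d=\infty$ if there are none. Choose a Lipschitz function $0\le\eta\le1$, supported in $A'\cap\{d\ge Kh\}$, such that $|\nabla\eta|\le C/(Kh)$ and
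\[
\eta=1\quad\text{on }\{R/4\le|x|\le6R\}\cap\{d\ge2Kh\}.
\]
Testing with $\eta^2u$ and using \eqref{ims}, we get
\[
\|\eta u\|_V^2=\int\eta^2|u|^p+\frac12\iint u(x)u(y)|\delta\eta|^2J .
\]
No bad cube meets $\supp\eta$. By H\"older's inequality and \eqref{sob},
\[
\int\eta^2|u|^p\le\sum_Q(\tau e_R)^{q/p}\|\eta u\|_{L^p(Q)}^2\le C\tau^{q/p}\|\eta u\|_V^2 .
\]
Fix $\tau$ so that $C\tau^{q/p}\le\frac12$. In the double integral, pairs in $A''\times A''$ contribute at most $C(Kh)^{-2s}\int_{A''}u^2$. The other pairs contribute at most $CT_R\int_{A'}|u|$. By \eqref{tail},
\begin{equation}\label{cacc}
\|\eta u\|_V^2+\int\eta^2|u|^p=\mathcal E .
\end{equation}

\medskip
\noindent{\bf Step 2: vector fields adapted to the peaks.}
The projection of $\{d\le3Kh\}$ onto the $i$-th coordinate axis lies in $n_R$ intervals of length $CKh$. Choose a smooth $\psi_i:\R\to[0,1]$ that vanishes on these intervals and satisfies $\int(1-\psi_i)\le CKhn_R$. Put
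\[
\Psi(x)=\Big(\int_0^{x_1}\psi_1,\ \dots,\ \int_0^{x_N}\psi_N\Big).
\]
By \eqref{nR},
\begin{equation}\label{Psi}
|D\Psi|\le1,\qquad D\Psi=0\ \text{ on }\{d\le3Kh\},\qquad \sup_x|\Psi(x)-x|=o(R).
\end{equation}
Fix $\phi\in C_c^\infty((\frac12,4),[0,1])$ with $\phi=1$ on $[\frac34,3]$, and let $b=\phi(|\Psi|/R)$. For large $R$, we have $b=1$ on $A_R$ and $\supp b\subset\{R/3<|x|<5R\}$.

We consider the two pairs
\[
(X,\lambda)=(b\Psi,\,0)\qquad\text{and}\qquad(X,\lambda)=(bx,\,b),
\]
and put $a=\frac{N-2s}2\lambda$. In both cases $|DX|\le C$, $|X|\le CR$ and $|\nabla a|\le C/R$. On $\{d\le3Kh\}$ we have $DX=\lambda I$ and $\nabla\lambda=0$. We claim that
\begin{equation}\label{kin}
\mathcal P_X(u)+\langle u,au\rangle=\mathcal E .
\end{equation}

Write $\bar a$ and $\bar u$ for the averages of the values at $x$ and $y$. The left-hand side of \eqref{kin} is the integral, against $J$, of
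\[
-\tfrac14k_X|\delta u|^2+\tfrac12\delta u\,\delta(au)=\big(\tfrac12\bar a-\tfrac14k_X\big)|\delta u|^2+\tfrac12\bar u\,\delta u\,\delta a .
\]
We split the pairs $(x,y)$ into three sets.

(a) Let $|x-y|<Kh$. If the segment $[x,y]$ lies in $\{d\le3Kh\}$, then $\delta a=0$ and $k_X=(N-2s)\lambda=2\bar a$, so the integrand vanishes. It also vanishes if the segment misses $\supp b$. In all other cases $\eta(x)=\eta(y)=1$. These pairs therefore contribute at most
\[
C[\eta u]^2+CR^{-2s}\int_{A'}u^2=\mathcal E .
\]

(b) Let $|x-y|\ge Kh$ and $x,y\in A''$. The integrand is at most $C(u(x)^2+u(y)^2)$. The contribution is at most $C(Kh)^{-2s}\int_{A''}u^2=\mathcal E$.

(c) In the remaining pairs we may assume, by symmetry, that $y\notin A''$ and $x\in\supp b$. Then $k_XJ=\dv_x\big(X(x)J(x-y)\big)$. Hence the term containing $u(y)^2$ has integral zero in $x$. The other terms, multiplied by $J$, are at most
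\[
C\big(u(x)^2+|u(x)||u(y)|\big)(R+|y|)^{-N-2s}.
\]
They contribute $\mathcal E$ by \eqref{tail}. This proves \eqref{kin}.

Now add \eqref{P} to the equation tested with $au$. The function $\dv X-N\lambda$ is bounded and vanishes outside $\{\eta=1\}$. Thus \eqref{cacc} and \eqref{kin} give
\begin{equation}\label{bal}
\int\Big(s\lambda V+\frac12X\cdot\nabla V\Big)u^2-\Big(\frac Np-\frac{N-2s}2\Big)\int\lambda|u|^p=\mathcal E .
\end{equation}

\medskip
\noindent{\bf Step 3: there are no distant peaks.}
For the first pair, $(\mathcal V_{\rm reg})$ and \eqref{Psi} give $X\cdot\nabla V\le-(c-o(1))bV$. So \eqref{bal} yields $m(R)=\mathcal E$. Since $K$ is arbitrary, there is $R_1$ such that $m(r)\le\frac12M(r)$ for all $r\ge R_1$.

The definition of $M$ implies $\min\{1,r/R\}M(r)\le M(R)$. Hence the terms with $r\ge R_1$ in the supremum defining $M(R)$ are at most $\frac12M(R)$. The supremum is therefore attained at some $r<R_1$, and
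\[
M(R)\le C/R .
\]
Now use \eqref{bal} for the second pair, with $K=1$. Since $p<2_s^*$, it gives $\int_{A_R}|u|^p\le CM(R)$. By \eqref{eR},
\begin{equation}\label{small}
M(R)+\int_{A''}|u|^p\le C/R=o(e_R).
\end{equation}

For $x_0\in A_R$, let $v(\xi)=h^{2s/q}|u(x_0+h\xi)|$, so that $\Fs v\le v^{p-1}$. By \eqref{small}, the $L^p$ norm of $v$ on $(A''-x_0)/h$ tends to zero. By \eqref{tail}, the integral of $v(1+|\xi|)^{-N-2s}$ over the complement of that set is at most
\[
Ch^{2s/q+2s}T_R\le C\Big(\frac hR\Big)^{N/2+2s}\Big(\frac{M(R)}{e_R}\Big)^{1/2}\to0 .
\]
Lemma \ref{loc} shows that $v(0)\to0$, uniformly in $x_0$. In other words,
\begin{equation}\label{oV}
|u(x)|^{q}=o(V(x))\quad\text{as }|x|\to\infty .
\end{equation}

\medskip
\noindent{\bf Step 4: the asymptotics.}
Outside a large ball, $\Fs u+(V-|u|^q)u=0$ and $V-|u|^q\ge V/2$. By Lemma \ref{bar}, some $w_R$ is a supersolution of this linear equation there. Choose $C$ so that $|u|\le Cw_R$ in the ball. Both functions tend to zero at infinity, so the maximum principle gives $|u|\le Cw_R$ in $\rn$. This is the asserted upper bound. In particular, $u\in L^1(\rn)$.

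Let $|x_n|\to\infty$, $h_n=V(x_n)^{-1/(2s)}$, and
\[
v_n(\xi)=V(x_n)|x_n|^{N+2s}\big(u\chi_{\{|y|>|x_n|/2\}}\big)(x_n+h_n\xi).
\]
The functions $v_n$ are uniformly bounded on $\rn$, and $h_n/|x_n|\to0$. By $(\mathcal V_{\rm reg})$, \eqref{oV} and dominated convergence, we have, locally uniformly in $\xi$,
\[
\Fs v_n+(1+o(1))v_n=|x_n|^{N+2s}\int_{|y|\le|x_n|/2}u(y)J(x_n+h_n\xi-y)\,dy\ \longrightarrow\ c_{N,s}\int u .
\]
By interior estimates, a subsequence converges locally uniformly to a bounded solution of $\Fs v+v=c_{N,s}\int u$. The only bounded solution is the constant $c_{N,s}\int u$. Evaluating at $\xi=0$ and undoing the reduction to $\va=1$ gives \eqref{asym}. \qed

\section{Solutions with infinitely many peaks}\label{s6}

In this section we prove Theorem \ref{thmS}. Put $\theta=\frac pq-\frac{N-1}{2s}$. The assumption $p_*<p<\pd$ means that
\[
\mu q>\om\qquad\text{and}\qquad\om\theta>1 .
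\]
Let $\varrho(x)=(x_1^2+x_2^2)^{1/2}$. We call a function \emph{axial} if it is invariant under rotations of the $(x_1,x_2)$-plane.

\medskip
\noindent{\bf The background potential.}
Let $T\ge1$, to be fixed later. Put $c_0=\frac1{4\theta}<\frac\om4$ and
\[
\Lambda=\{e^{-T}<|x|<e^T,\ \varrho(x)>|x|/2\}.
\]
Choose $0\le\gamma\in C_c^\infty((-T,T))$ with $\gamma'\ge-(\om-c_0)$ and $\gamma(0)\ge(\om-2c_0)T$. Choose a smooth axial $\chi:S^{N-1}\to[0,1]$, supported in $\{\varrho>\frac12\}$, with $\chi(e_1)=1$. Put $g(x)=\gamma(\log|x|)\chi(x/|x|)$ and $\mathcal R=\{e^{3Ti}:i\ge1\}$. Define
\[
V_0(x)=|x|^{-\om}\exp\Big(-\sum_{R\in\mathcal R}g(x/R)\Big)\quad\text{for }|x|\ge1,
\]
and extend $V_0$ to $B_1$ as a smooth positive radial function. The sets $R\Lambda$ are disjoint. Hence $V_0$ satisfies $(\mathcal V_{\rm reg})$, with $x\cdot\nabla V_0\le-c_0V_0$ for $|x|\ge1$.

The energy of a circle of peaks through $x$ is measured by $\mathcal M(x)=\varrho(x)V_0(x)^\theta$. For $R\in\mathcal R$,
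\[
\mathcal M(Re_1)\le R^{1-\om\theta}e^{-\theta(\om-2c_0)T},\qquad \mathcal M\ge\tfrac12R^{1-\om\theta}e^{(1-\om\theta)T}\ \text{ on }R\,\partial\Lambda .
\]
So there is a compact neighborhood $\mathcal N$ of $\partial\Lambda$, disjoint from $\{\varrho=0\}$ and independent of $R$, such that
\begin{equation}\label{well}
\mathcal M(Re_1)\le3e^{-T/2}\mathcal M(x)\quad\text{for }x\in R\mathcal N .
\end{equation}
Also, $\mathcal M(Re_1)\to0$ as $R\to\infty$.

The next lemma adds one circle of peaks to a given solution.

\begin{lemma}\label{ring}
There exist $T\ge1$ and $c_1>0$, depending only on $N,s,p,\om$, with the following property. Let $V\ge V_0$ be an axial $C^1$ potential that equals $V_0$ outside a compact set. Let $v$ be either zero or a positive axial weak solution for $V$ with $v\le C(1+|x|)^{-\mu}$. Then there is a ball $B$ such that, for all large $R\in\mathcal R$, there are an axial $C^1$ potential $\widetilde V\ge V$ and an axial function $0<\varphi\le C_R(1+|x|)^{-\mu}$ satisfying:

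(i) $\widetilde V=V$ outside $B$, and $v+\varphi$ is a weak solution for $\widetilde V$;

(ii) $\varphi^q\ge c_1V_0$ at some point of $R\Lambda$;

(iii) $\|\widetilde V-V\|_{C^1}+\|\varphi\|_V+\|\varphi\|_{L^p}\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Constants $C$ and $c$ are independent of $T,R,V,v$. Constants $C_T$ and $c_T$ may depend on $T$. How large $R$ must be may depend on $T$, $V$ and $v$.

\medskip
\noindent{\bf Step 1: a penalized problem.}
For $t\ge0$, let $f_0(x,t)=(v+t)^{p-1}-v^{p-1}$ and $F_0=\int_0^tf_0$. Fix $\sigma\in(2,p)$. By homogeneity in $(v,t)$, there is $C_p\ge1$ such that
\[
t^{p-1}\le f_0\le C_p(v^qt+t^{p-1}),\qquad tf_0-\sigma F_0\ge-C_pv^qt^2 .
\]
Let $\tau\in(0,\frac14)$ be small, depending only on $p$.

Since $\mu q>\om$, we have $v^q=o(V_0)$ at infinity. Choose a ball $B$ and a smooth radial function $0\le\vartheta\le1$ with $\vartheta=1$ outside $B$ and $C_p\vartheta v^q\le\tau V_0$ in $\rn$. If $v=0$, take $\vartheta\equiv1$. Next choose $\gamma_T>0$, independent of $R$, so small that
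\[
w:=\gamma_TR^{-\om/q}w_R\qquad\text{satisfies}\qquad C_pw^q\le\tau V_0\ \text{ in }\rn .
\]

Take $R$ so large that $\vartheta=1$ and $V=V_0$ near $R\Lambda$. Define
\[
f(x,t)=\begin{cases}f_0(x,t_+),&x\in R\Lambda,\\ \vartheta(x)f_0\big(x,\min\{t_+,w(x)\}\big),&x\notin R\Lambda,\end{cases}\qquad F=\int_0^tf .
\]
Then
\begin{equation}\label{f}
0\le f\le2\tau V_0t_++C_pt_+^{p-1}\chi_{R\Lambda},\qquad tf-\sigma F\ge-\sigma\tau V_0t^2 .
\end{equation}
Consider $I(\varphi)=\frac12\|\varphi\|_V^2-\int F(x,\varphi)$ on the axial subspace of $H_V$. For small $\tau$, \eqref{f} gives
\begin{equation}\label{AR}
I(\varphi)-\sigma^{-1}I'(\varphi)\varphi\ge c\|\varphi\|_V^2 .
\end{equation}
Outside $R\Lambda$ we have $f\le2\tau V_0w$, and $\int V_0w^2<\infty$. Hence the derivative of $\int F$ is compact, and $I$ satisfies the Palais--Smale condition. By \eqref{f}, zero is a strict local minimum of $I$.

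Let $h=V_0(Re_1)^{-1/(2s)}$, and let $S_R$ be the orbit of $Re_1$. For a fixed bump function $\psi\ge0$ that equals $1$ near $0$, put
\[
z=h^{-2s/q}\psi\big(\operatorname{dist}(x,S_R)/h\big).
\]
For large $R$, the support of $z$ lies in $R\Lambda$, and $V$ is within a factor $2$ of $h^{-2s}$ there. Using $[z]\le\|z\|_{L^2}^{1-s}\|\nabla z\|_{L^2}^s$, we find
\[
\|z\|_V^2\le C\mathcal M(Re_1),\qquad \int z^p\ge c\mathcal M(Re_1).
\]
Therefore $\max_{t\ge0}I(tz)\le C\mathcal M(Re_1)$, and $I(tz)\to-\infty$ as $t\to\infty$. The mountain pass theorem, symmetric criticality and \eqref{AR} give a nonzero axial solution $\varphi\ge0$ of
\begin{equation}\label{pen}
\Fs\varphi+V\varphi=f(x,\varphi),\qquad \|\varphi\|_V^2\le C\mathcal M(Re_1).
\end{equation}
If $C_p\varphi^q\le\tau V_0$ throughout $R\Lambda$, then $f(x,\varphi)\le2\tau V\varphi$ everywhere, which forces $\varphi=0$. So (ii) holds with $c_1=\tau/C_p$.

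\medskip
\noindent{\bf Step 2: pointwise bounds.}
For $x_0\in R(\Lambda\cup\mathcal N)$, put
\[
h_0=V_0(x_0)^{-1/(2s)},\qquad L=R/h_0,\qquad \tilde\varphi(\xi)=h_0^{2s/q}\varphi(x_0+h_0\xi).
\]
By \eqref{f}, $\Fs\tilde\varphi\le C_p\tilde\varphi^{p-1}$. Choose $c_T$ so that $V_0$ and $\varrho$ vary by at most a factor $2$ on $B_{2c_TR}(x_0)$.

If $|y-x_0|\le c_TR$, the ball $B_{h_0}(y)$ has at least $c\varrho(x_0)/h_0$ disjoint rotated images. Hence $E_{h_0}(\varphi,B_{h_0}(y))\le C\|\varphi\|_V^2h_0/\varrho(x_0)$. By \eqref{sob} and \eqref{pen},
\[
\|\tilde\varphi\|_{L^p(B_1(\xi))}^2\le C\,\frac{\mathcal M(Re_1)}{\mathcal M(x_0)}\quad\text{for }|\xi|\le c_TL .
\]
Moreover, $[\tilde\varphi]^2\le C_TL$. The Sobolev and H\"older inequalities then give
\[
\int_{|\xi|>c_TL}\frac{\tilde\varphi}{(1+|\xi|)^{N+2s}}\le C_TL^{(1-N-2s)/2}\to0\quad\text{as }R\to\infty .
\]
By Lemma \ref{loc},
\[
\frac{\varphi(x_0)}{V_0(x_0)^{1/q}}\le\Phi\Big(C\Big(\frac{\mathcal M(Re_1)}{\mathcal M(x_0)}\Big)^{1/2}+o(1)\Big).
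\]
In view of \eqref{well}, we can now fix $T$, depending only on $N,s,p,\om$, so that for large $R$
\begin{equation}\label{pt}
C_p\varphi^q\le\tau V_0\ \text{ in }R\mathcal N,\qquad \varphi\le C_TR^{-\om/q}\ \text{ in }R\Lambda .
\end{equation}

\medskip
\noindent{\bf Step 3: removing the penalization.}
The set $\Lambda'=\Lambda\setminus\mathcal N$ is relatively compact in $\Lambda$. By \eqref{f} and \eqref{pt},
\[
\Fs\varphi+\tfrac12V_0\varphi\le0\quad\text{outside }R\Lambda' .
\]
Choose $0\le\zeta\in C_c^\infty(\Lambda)$ with $\gamma_T\zeta\ge C_T$ on $\Lambda'$, and put $W=\gamma_TR^{-\om/q}(w_R+\zeta(\cdot/R))$. By Lemma \ref{bar}, $\Fs W+\frac12V_0W\ge0$ for large $R$. By \eqref{pt}, $\varphi\le W$ in $R\Lambda'$. Testing with $(\varphi-W)_+$ gives $\varphi\le W$ in $\rn$.

In particular, $\varphi\le w$ outside $R\Lambda$, so $f(x,\varphi)=\vartheta f_0(x,\varphi)$ everywhere. Also $\varphi\le C_R(1+|x|)^{-\mu}$, and $\varphi>0$ by the strong maximum principle. Define
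\[
\widetilde V=V+(1-\vartheta)\frac{f_0(x,\varphi)}{v+\varphi}\ \ge V .
\]
Adding the equations for $v$ and $\varphi$ gives (i).

By \eqref{pen}, $\|\varphi\|_V\to0$. Furthermore,
\[
\int\varphi^p\le\int_{R\Lambda}f(x,\varphi)\varphi+\int w^q\varphi^2\le2\|\varphi\|_V^2 .
\]
If $v=0$, then $\widetilde V=V$. If $v>0$, note that $\|\varphi\|_{L^\infty}\le C_TR^{-\om/q}\to0$. Interior estimates then give $\varphi\to0$ in $C^1(\overline B)$. Since $v$ is positive and $C^1$ on $\overline B$, it follows that $\widetilde V-V\to0$ in $C^1$. This proves (iii).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmS}}]
Start from $(V_0,u_0)$ with $u_0=0$, and apply Lemma \ref{ring} repeatedly. This gives radii $R_j\to\infty$, potentials $V_j$, and weak solutions $u_j=u_{j-1}+\varphi_j$ for $V_j$. At each step the ball $B$ is fixed before $R_j$ is chosen. So, for any given $\tau_0>0$, we can arrange that
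\begin{gather*}
(1+|x|)^\om|V_j-V_{j-1}|+(1+|x|)^{1+\om}|\nabla(V_j-V_{j-1})|\le\tau_02^{-j},\\
\|\varphi_j\|_{V_0}+\|\varphi_j\|_{L^p}\le2^{-j}.
\end{gather*}
If $\tau_0$ is small, then $V=\lim V_j$ satisfies $(\mathcal V_{\rm reg})$ and is comparable to $V_0$. The series $u=\sum_j\varphi_j$ converges in $H_V\cap L^p(\rn)$ to a positive axial weak solution for $V$.

By Lemma \ref{ring}(ii) and axial symmetry, $u^q\ge c_1V_0\ge cV$ on a circle in each $R_j\Lambda$. On these circles $u\ge c|x|^{-\om/q}$. Since $\om/q<\mu$, the last assertion of the theorem follows.
\end{proof}

\appendix
\section{}\label{app}

This appendix proves Proposition \ref{pos}. For $\nu\ge\frac12$, define
\[
\Lambda_\nu(\zeta)=4^s\,\frac{\Gamma\big(\frac{\nu+1+s+\zeta}2\big)\Gamma\big(\frac{\nu+1+s-\zeta}2\big)}{\Gamma\big(\frac{\nu+1-s+\zeta}2\big)\Gamma\big(\frac{\nu+1-s-\zeta}2\big)} .
\]
Let $Y_\ell$ be a spherical harmonic of degree $\ell$, and let $\nu=\ell+\frac N2-1$. The formula for the Fourier transform of homogeneous functions \cite[Chapter IV, Theorem 4.1]{SW} gives
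\begin{equation}\label{mel}
\Fs\big(|x|^{-z}Y_\ell\big)=\Lambda_\nu\Big(z-\frac{N-2s}2\Big)|x|^{-z-2s}Y_\ell,\qquad 0<\operatorname{Re}z<N-2s .
\end{equation}

\begin{lemma}\label{sym}
Let $0<k<\frac12$. Assume either that $\nu\ge1$, or that $\nu=\frac12$ and $s\ge\frac12$. Then
\[
\sigma_\nu(t):=\operatorname{Re}\big[(2sk+it)\,\Lambda_\nu(-k+it)\big]>0\quad\text{for all real }t\ne0 .
\]
\end{lemma}

\begin{proof}
The function $\sigma_\nu$ is even, so let $t>0$. Put $k_0=1$ if $\nu\ge1$, and $k_0=\frac12$ if $\nu=\frac12$. We regard $k$ as a variable and work in the half-strip $S=\{0<k<k_0,\ t>0\}$, with $\zeta=-k+it$.

The product formula for $\Gamma$ gives
\[
\Lambda_\nu(\zeta)=\Lambda_\nu(0)\prod_{j\ge0}\frac{1-\zeta^2/\alpha_j^2}{1-\zeta^2/\beta_j^2},\qquad \alpha_j=\nu+1-s+2j,\quad \beta_j=\nu+1+s+2j ,
\]
where $k_0<\alpha_0<\beta_0<\alpha_1<\cdots$. For $\lambda>k_0$, the argument of $\lambda^2-\zeta^2=\lambda^2-k^2+t^2+2ikt$ lies in $[0,\frac\pi2)$ and is nonincreasing in $\lambda$. By the interlacing, $\Theta:=\arg\Lambda_\nu(\zeta)$ satisfies
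\[
0\le\Theta\le\arg(\alpha_0^2-\zeta^2)<\frac\pi2\quad\text{on }\overline S .
\]
The function $\Theta$ is harmonic in $S$ and continuous on $\overline S$. It vanishes for $k=0$ and for $t=0$, and it tends to zero as $t\to\infty$.

It suffices to prove that
\begin{equation}\label{goal}
\Theta<\arctan\frac{2sk}t\quad\text{in }S ,
\end{equation}
because then $0<\Theta+\arg(2sk+it)<\frac\pi2$.

Let $\phi=\arctan(k/t)$, and define
\[
H=\begin{cases}\arctan(2s\tan\phi),&s\ge\frac12,\\ 2s\phi,&s<\frac12.\end{cases}
\]
In both cases $H$ is a concave function of the polar angle $\phi$. For $s\ge\frac12$ this holds because its derivative is $2s/(\cos^2\phi+4s^2\sin^2\phi)$. Hence $H$ is superharmonic in $S$. It is nonnegative, and it is positive on the side $t=0$. Also $H\le\arctan(2sk/t)$; for $s<\frac12$ this follows from the convexity of $\tan$.

By the strong maximum principle, \eqref{goal} follows once we show that $\Theta\le H$ on the side $k=k_0$.

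\medskip
\noindent{\bf Case 1: $\nu\ge1$.} By $\Gamma(z+1)=z\Gamma(z)$,
\[
\Lambda_\nu(-1+it)=4^s\,\frac{\big|\Gamma\big(\frac{\nu+s+it}2\big)\big|^2}{\big|\Gamma\big(\frac{\nu-s+it}2\big)\big|^2}\cdot\frac{\nu+s-it}{\nu-s-it},\qquad\text{so}\qquad \tan\Theta(1,t)=\frac{2st}{\nu^2-s^2+t^2}.
\]
If $s\ge\frac12$, then $\Theta(1,t)\le\arctan(2s/t)=H(1,t)$. If $s<\frac12$, then
\[
\Theta(1,t)\le\frac{2st}{\frac34+t^2}\le2s\arctan\frac1t=H(1,t).
\]
Here we used $x/(1+\frac34x^2)\le\arctan x$ for $x\ge0$, which follows by comparing derivatives.

\medskip
\noindent{\bf Case 2: $\nu=\frac12$ and $s\ge\frac12$.} The reflection formula gives
\[
(s+it)\Lambda_{1/2}\big(-\tfrac12+it\big)=\frac{4^s|s+it|^2}{2\pi^2}\Big|\Gamma\Big(\frac{s+it}2\Big)\Gamma\Big(\frac{1+s+it}2\Big)\Big|^2\sin\frac{\pi(s+it)}2\cos\frac{\pi(s-it)}2 .
\]
The product of the last two factors is $\frac12(\sin\pi s+i\sinh\pi t)$, which has positive real part. Both $\Theta$ and $\arg(s+it)$ lie in $[0,\frac\pi2)$, so their sum is less than $\frac\pi2$. This means that $\Theta(\frac12,t)<\arctan(s/t)=H(\frac12,t)$.
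\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
{\bf The form $\mathcal D$.} For $u\in C_c^\infty(\rn\setminus\{0\})$, we have $2u\Fs u\ge\Fs(u^2)$ pointwise. Since $0<-\kappa<1<N-2s$, \eqref{mel} gives $\Fs|x|^\kappa=c|x|^{\kappa-2s}$ with $c>0$. By \eqref{Q},
\[
\mathcal D(u)\ge\frac12\int u^2\,\Fs|x|^\kappa=\frac c2\int|x|^{\kappa-2s}u^2 .
\]
The general case follows by density.

\medskip
\noindent{\bf The form $\mathcal Q$ on spherical harmonics.} Put
\[
k=-\frac\kappa2\in\Big(0,\frac12\Big),\qquad z_0=\frac{N+\kappa-2s}2\in(0,N-2s).
\]
Then $z_0-\frac{N-2s}2=-k$ and $a_0-z_0=2sk$. Let $u=|x|^{-z_0}v(\log|x|)Y_\ell$, where $v\in C_c^\infty(\R)$ is real and $\|Y_\ell\|_{L^2(S^{N-1})}=1$. Write $v(y)=(2\pi)^{-1/2}\int\hat v(t)e^{-ity}dt$.

Then $u$ is a superposition of the functions $|x|^{-z_0-it}Y_\ell$. On these functions, $x\cdot\nabla+a_0$ acts as multiplication by $2sk-it$. By \eqref{Q}, \eqref{mel} and Plancherel's theorem,
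\[
\mathcal Q(u)=\int_\R\sigma_\nu(t)|\hat v(t)|^2dt,\qquad \nu=\ell+\frac N2-1 .
\]
Orthogonal spherical harmonics give no cross terms. Finite sums of such functions are dense in $\mathcal Y$. By \eqref{Y}, convergence in $\mathcal Y$ implies convergence of the functions $\hat v$ in $L^2$. So Lemma \ref{sym} and Fatou's lemma give $\mathcal Q(u)>0$ for every $u\in\mathcal Y\setminus\{0\}$ when $N\ge4$ or $s\ge\frac12$.

When $N=3$ and $s<\frac12$, the same argument gives $\mathcal Q(u-u_0)\ge0$, where $u_0$ is the spherical mean of $u$. Since $\mathcal Q(u)=\mathcal Q(u_0)+\mathcal Q(u-u_0)$, it remains to treat nonnegative radial functions in $\R^3$.

\medskip
\noindent{\bf Nonnegative radial functions in $\R^3$.} Let $u\in C_c^\infty(\R^3\setminus\{0\})$ be radial and nonnegative. Let $v$ be the odd extension of $ru(r)$ to $\R$. Then $\Fs u=r^{-1}(-\partial^2)^sv$. Put $X(r)=\operatorname{sign}(r)|r|^\beta$ and $\alpha=1+2s$. Since $a_0-1=\beta(1-\frac\alpha2)$, \eqref{Q} becomes
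\[
\mathcal Q(u)=2\pi\int_\R\Big(Xv'+\Big(1-\frac\alpha2\Big)X'v\Big)(-\partial^2)^sv .
\]

For $\operatorname{Re}z<0$, integration by parts and symmetrization give
\begin{multline*}
\iint_{\R^2}\frac{v(y)}{|x-y|^z}\Big(Xv'+\Big(1-\frac z2\Big)X'v\Big)(x)\,dx\,dy\\
=-\frac z2\iint_{\R^2}\frac{v(x)v(y)}{|x-y|^z}\Big(\frac{X'(x)+X'(y)}2-\frac{X(x)-X(y)}{x-y}\Big)dx\,dy .
\end{multline*}
The last bracket is $O(|x-y|^2)$ on $\supp v\times\supp v$. So the right-hand side is analytic for $\operatorname{Re}z<3$. The analytic continuation of $|\cdot|^{-z}*v$ to $z=\alpha$ is $-c_{1,s}^{-1}(-\partial^2)^sv$. Since $v$ is odd, we obtain
\[
\mathcal Q(u)=2\pi\alpha c_{1,s}\int_0^\infty\!\!\int_0^\infty v(r)v(t)\Big(\frac{\bar D-D_-}{|r-t|^\alpha}+\frac{D_+-\bar D}{(r+t)^\alpha}\Big)dr\,dt ,
\]
where
\[
\bar D=\frac{X'(r)+X'(t)}2,\qquad D_\pm=\frac{X(r)\pm X(t)}{r\pm t}.
\]

Since $X'$ is convex on $(0,\infty)$, we have $\bar D\ge D_-$. Since $X(r)/r$ is strictly decreasing, we have $D_+>D_-$. Therefore
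\[
\mathcal Q(u)\ge2\pi\alpha c_{1,s}\int_0^\infty\!\!\int_0^\infty v(r)v(t)\,\frac{D_+-D_-}{(r+t)^\alpha}\,dr\,dt ,
\]
and the kernel on the right is strictly positive.

Every nonnegative radial $u\in\mathcal Y$ is a limit in $\mathcal Y$ of nonnegative radial functions in $C_c^\infty(\R^3\setminus\{0\})$. By Fatou's lemma, the last inequality extends to such $u$. Hence $\mathcal Q(u)>0$ unless $u=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, D. Preiss, Structure of null sets in the plane and applications, in: European Congress of Mathematics, Eur. Math. Soc., 2005, 3--22.

\bibitem{AFM} A. Ambrosetti, V. Felli, A. Malchiodi, Ground states of nonlinear Schr\"odinger equations with potentials vanishing at infinity, J. Eur. Math. Soc. 7 (2005), 117--144.

\bibitem{AMN} A. Ambrosetti, A. Malchiodi, W.-M. Ni, Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres, Part I, Comm. Math. Phys. 235 (2003), 427--466.

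\bibitem{ADP} X. An, L. Duan, Y. Peng, Semi-classical analysis for fractional Schr\"odinger equations with fast decaying potentials, arXiv:1907.03908.

\bibitem{APX} X. An, S. Peng, C. Xie, Semi-classical solutions for fractional Schr\"odinger equations with potential vanishing at infinity, arXiv:1711.10655.

\bibitem{BGR} M. Badiale, M. Guida, S. Rolando, A nonexistence result for a nonlinear elliptic equation with singular and decaying potential, arXiv:1303.2146.

\bibitem{BR} M. Badiale, S. Rolando, A note on nonlinear elliptic problems with singular potentials, Rend. Lincei Mat. Appl. 17 (2006), 1--13.

\bibitem{BRS} F. Bernini, S. Rolando, S. Secchi, Compact embeddings for weighted fractional Sobolev spaces and applications to nonlinear Schr\"odinger equations, arXiv:2308.02311.

\bibitem{BDV} D. Bonheure, J. Di Cosmo, J. Van Schaftingen, Nonlinear Schr\"odinger equation with unbounded or vanishing potentials: solutions concentrating on lower dimensional spheres, J. Differential Equations 252 (2012), 941--968.

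\bibitem{BHL} T. Boulenger, D. Himmelsbach, E. Lenzmann, Blowup for fractional NLS, J. Funct. Anal. 271 (2016), 2569--2603.

\bibitem{Cat} F. Catrina, Nonexistence of positive radial solutions for a problem with singular potential, Adv. Nonlinear Anal. 3 (2014), 1--13.

\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, Nonlinear scalar field equations: existence of a positive solution with infinitely many bumps, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 23--40.

\bibitem{dPF} M. del Pino, P. Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{DPY} Y. Deng, S. Peng, X. Yang, Existence and decays of solutions for fractional Schr\"odinger equations with decaying potentials, arXiv:2302.05848.

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, Bull. Sci. Math. 136 (2012), 521--573.

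\bibitem{DFW} S. M. Djitte, M. M. Fall, T. Weth, A generalized fractional Pohozaev identity and applications, Adv. Calc. Var. 17 (2024), 237--253.

\bibitem{Las} N. Laskin, Fractional quantum mechanics and L\'evy path integrals, Phys. Lett. A 268 (2000), 298--305.

\bibitem{Lio} P.-L. Lions, Sym\'etrie et compacit\'e dans les espaces de Sobolev, J. Funct. Anal. 49 (1982), 315--334.

\bibitem{MVS} V. Moroz, J. Van Schaftingen, Semiclassical stationary states for nonlinear Schr\"odinger equations with fast decaying potentials, Calc. Var. Partial Differential Equations 37 (2010), 1--27.

\bibitem{Sil} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, Comm. Pure Appl. Math. 60 (2007), 67--112.

\bibitem{SW} E. M. Stein, G. Weiss, Introduction to Fourier Analysis on Euclidean Spaces, Princeton University Press, 1971.

\bibitem{SWW} J. Su, Z.-Q. Wang, M. Willem, Nonlinear Schr\"odinger equations with unbounded and decaying radial potentials, Commun. Contemp. Math. 9 (2007), 571--583.

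\end{thebibliography}

\end{document}
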